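\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\title{$(T)$-structures over $2$-dimensional $F$-manifolds: a short proof of the formal classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} David and Hertling found formal normal forms for the $(T)$-structures over $I_2(m)$ and $\mathcal N_2$, the irreducible germs of $2$-dimensional $F$-manifolds. We give a short, self-contained proof of their classification. Each such $(T)$-structure is described by a scalar operator $z^2\partial_t^2-Q(t,z)$. Parallel transport turns any $z$-dependent change of the variable $t$ into an isomorphism of $(T)$-structures, so all normal forms can be read off from Liouville's transformation rule for $Q$. Their uniqueness follows from the lowest order term of one identity. The same argument serves for $I_2(m)$ and for $\mathcal N_2$.

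\section{Introduction}

A $(T)$-structure over a complex manifold $M$ is a family of flat connections over $M$ which depends on a parameter $z$ and has a simple pole at $z=0$. If the polar part satisfies the unfolding condition, it defines a multiplication on $TM$, and $M$ becomes an $F$-manifold in the sense of \cite{HM}. In dimension two the irreducible germs of $F$-manifolds are $I_2(m)$, with $m\geq 3$, and $\mathcal N_2$ (see \cite{Hbook}, Theorem 4.7).

David and Hertling \cite{DH} classified the $(T)$-structures over $I_2(m)$ up to formal gauge isomorphisms, and those over $\mathcal N_2$ both up to formal gauge isomorphisms and up to all formal isomorphisms. Their later work on $(TE)$-structures \cite{DH2,DH3} quotes this classification, and we know of no other proof of the full result. The proof in \cite{DH} solves the matrix equation of an isomorphism directly. After a normalization in three steps, it uses one induction for existence and one for uniqueness, separately for each type of germ. Over $I_2(m)$, every step of the first induction is a coupled differential system with a regular singularity, whose formal solution has to be shown to converge. Over $\mathcal N_2$, further computations treat a degenerate case and the automorphisms of the base.

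Here we prove all these results (Theorems 16, 18, 19 and 21 of \cite{DH}) in a simpler way. We describe a $(T)$-structure by one function, its potential. Every isomorphism which we construct between two potentials comes from a single statement, Lemma \ref{liouville}, on changes of variable $t\mapsto x(t,z)$. It covers the gauge isomorphisms, the automorphisms of the base and the degenerate case. Existence becomes one scalar recursion, common to both types of germs and solved by dividing Taylor coefficients by integers. Uniqueness needs no induction. The only theorem on differential equations which we use is the existence and uniqueness theorem for linear systems without singularities. One exponent in Theorem 21 of \cite{DH} has to be corrected; see Remark \ref{exponent}.

The tools are classical. In the theory of turning points, formal reduction by gauge transformations goes back to Wasow \cite{Wa} for the Airy equation (the case of $I_2(3)$) and to Hanson and Russell \cite{HR} for turning points of higher order; see also \cite{Hu}. Reduction by a change of variable which is a series in the small parameter is the method of Cherry \cite{Ch}. It was developed by Aoki, Kawai and Takei \cite{AKT}, who also interpret such a change as an operator, and for multiple turning points by Zauderer \cite{Za} and Pham \cite{Ph}. The recursion in Lemma \ref{existence} is the one of this method. That a connection identifies its pull-backs by infinitesimally close maps is Grothendieck's point of view \cite{Gr}. From \cite{DH} we keep the elimination of the variable $t_1$ and the two scalar equations of Lemma \ref{euler}, and relation (\ref{key}) is a scalar version of the isomorphism equations found there. Our contribution is the combination of these tools, together with the short uniqueness argument. No result from these sources is assumed in the proofs.\\

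{\bf Structure of the paper.} Section \ref{preliminary} contains the definitions. All the work is done in Section \ref{diff-sect}, where we introduce potentials, transform them and reduce them to a unique form. We deduce the classification over $I_2(m)$ in Section \ref{sect-i2} (Theorem \ref{thm-i2}) and the classification over $\mathcal N_2$ in Section \ref{sect-n2} (Theorems \ref{thm-gauge} and \ref{thm-n2}).

\section{Preliminary material}\label{preliminary}

\begin{notation}{\rm
The coordinates on $(\mathbb C^2,0)$ are $t_1$ and $t=t_2$, and a prime stands for $\partial_t=\partial_2$. We work in two settings. In the {\it holomorphic} one, functions are holomorphic germs in $(t_1,t,z)$. In the {\it formal} one, they are series $F=\sum_{k\geq0}F_kz^k$ whose coefficients $F_k$ are holomorphic on a neighbourhood of $0\in\mathbb C^2$ independent of $k$. Holomorphic objects are also regarded as formal ones. A statement which does not specify the setting holds in each of the two.

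We write $R$ for the ring of functions independent of $t_1$, and $\equiv$ for congruence modulo $z$. A function which does not vanish at the origin is a unit and has roots of all orders. The space of polynomials of degree at most $d$ is $\mathbb C[t]_{\leq d}$; it is zero for $d<0$. All discs are open and centred at $0$.}
\end{notation}

\subsection{$(T)$-structures}

In a trivialization, a $(T)$-structure $H$ of rank two over $(\mathbb C^2,0)$ is a pair of commuting operators
$$
\delta_i=z\nabla_{\partial_i}=z\partial_i+A_i,\qquad i=1,2,
$$
where $A_1,A_2$ are $2\times2$ matrices of functions. They act on column vectors, called sections. A {\it gauge isomorphism} $\tilde H\to H$ is an invertible matrix $T$ with
\begin{equation}\label{gauge}
z\partial_iT+A_iT=T\tilde A_i,\qquad i=1,2.
\end{equation}
Equivalently, the columns of $T$ form a basis of $H$ in which $\delta_i$ has the matrix $\tilde A_i$. For a biholomorphic germ $h=(h^1,h^2)$ of $(\mathbb C^2,0)$, the pull-back $h^*H$ has the matrices $\sum_j(\partial_ih^j)(A_j\circ h)$. An {\it isomorphism} $\tilde H\to H$ covering $h$ is a gauge isomorphism $\tilde H\to h^*H$. If $h=(t_1,\lambda(t))$, we write $\lambda^*H$ for $h^*H$.

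\subsection{The germs $I_2(m)$ and $\mathcal N_2$}

Both germs are $(\mathbb C^2,0)$ with unit field $\partial_1$ and $\partial_2\circ\partial_2=c\,\partial_1$, where
$$
c=t^{m-2}\ \text{ for } I_2(m)\ (m\geq3),\qquad c=0\ \text{ for }\mathcal N_2 .
$$
A $(T)$-structure {\it lies over} the germ if it satisfies the unfolding condition and induces this multiplication. Explicitly, this means that $(s,\delta_2s)$ is a basis for some section $s$, and that $\delta_1\equiv\mathrm{Id}$ and $\delta_2^2\equiv c\,\mathrm{Id}$.

For $Q\in R$ let $H_Q$ be the $(T)$-structure with
$$
A_1=\mathrm{Id},\qquad A_2=M_Q:=\begin{pmatrix}0&Q\\1&0\end{pmatrix}.
$$
We call $Q$ its {\it potential}. The standard basis of $H_Q$ has the form $(s,\delta_2s)$ with $\delta_2^2s=Qs$. With the matrices
$$
C_1=\mathrm{Id},\qquad C_2=\begin{pmatrix}0&c\\1&0\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\0&0\end{pmatrix}
$$
of \cite{DH}, the structure $H_{c+zf}$ is given by
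\begin{equation}\label{form}
A_1=C_1,\qquad A_2=C_2+zfE,\qquad f\in R.
\end{equation}

\section{Differential equations}\label{diff-sect}

Consider a linear system $\partial_\tau Y+BY=0$, with $B$ holomorphic in $\tau$ on a disc and holomorphic in some parameters. For each initial value at $\tau=0$ it has a unique solution, defined on the whole disc and holomorphic in the parameters. A matrix solution with initial value $\mathrm{Id}$ is invertible. These facts remain true in the formal setting, because the systems $\partial_\tau Y_k+B_0Y_k=-\sum_{j=1}^kB_jY_{k-j}$ can be solved successively on one domain.

\subsection{Potentials and changes of variable}

\begin{lem}\label{transport}
Let $A$ and $B$ be matrices of functions of $(\tau,t,z)$, with $\tau$ in a disc, such that $\partial_\tau+B$ commutes with $z\partial_t+A$. Let $U$ be the solution of $\partial_\tau U+BU=0$ with $U|_{\tau=0}=\mathrm{Id}$. Then
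$$
zU'+AU=U\cdot (A|_{\tau=0}).
$$
\end{lem}

\begin{proof}
Both sides are annihilated by $\partial_\tau+B$, and they agree at $\tau=0$.
\end{proof}

\begin{lem}\label{potential}
Every $(T)$-structure over $I_2(m)$ or $\mathcal N_2$ is gauge isomorphic to some $H_Q$ with $Q\equiv c$.
\end{lem}

\begin{proof}
In a basis $(s,\delta_2s)$ we have
$$
A_1=\mathrm{Id}+zB,\qquad A_2=\begin{pmatrix}0&\beta\\1&z\alpha\end{pmatrix},\qquad\beta\equiv c .
$$
By Lemma \ref{transport} with $\tau=t_1$ and $A=A_2$, the gauge isomorphism $U$ replaces these matrices by $\mathrm{Id}$ and $A_2|_{t_1=0}$. So we may assume that $B=0$ and $\alpha,\beta\in R$. For $y=\exp(-\frac12\int_0^t\alpha\,dt)$ we get
$$
\delta_2^2(ys)=(z^2y''+\beta y)s+z(2y'+\alpha y)\delta_2s=(\beta+z^2y''/y)\,ys .
$$
Hence the basis $(ys,\delta_2(ys))$ gives the required form.
\end{proof}

We call $x\in R$ a {\it coordinate} if $x(0,0)=0$ and $x'(0,0)\neq0$. Then $x=\lambda+zv$, where $v\in R$ and $\lambda=x_0$ is a biholomorphic germ of $(\mathbb C,0)$. We write $Q(x)$ for $Q(x(t,z),z)$. In the formal setting this means the Taylor series $\sum_j(\partial_t^jQ)(\lambda,z)(zv)^j/j!$, which lies in $R$. The {\it Liouville transform} of $Q$ by $x$ is
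\begin{equation}\label{transform}
Q^x:=(x')^2Q(x)+z^2\,\frac{y''}{y},\qquad y=(x')^{-1/2}.
\end{equation}

\begin{lem}\label{liouville}
For every $Q\in R$ and every coordinate $x=\lambda+zv$, the structure $H_{Q^x}$ is gauge isomorphic to $\lambda^*H_Q$.
\end{lem}

\begin{proof}
For $|\tau|<2$ put
$$
\xi=\lambda+\tau zv,\qquad A=\xi'M_Q(\xi),\qquad B=vM_Q(\xi).
$$
Then $[A,B]=0$, and $\partial_\tau A=zB'$ by the chain rule. So $\partial_\tau+B$ commutes with $z\partial_t+A$. By Lemma \ref{transport}, $U|_{\tau=1}$ is a gauge isomorphism from $\lambda^*H_Q$ to the structure with matrices $\mathrm{Id}$ and $x'M_Q(x)$. The standard basis of the latter satisfies $\delta_2e_1=y^{-2}e_2$ and $\delta_2e_2=y^{-2}Q(x)e_1$. For $s=ye_1$ we obtain
$$
\delta_2s=zy'e_1+y^{-1}e_2,\qquad
\delta_2^2s=\bigl(z^2y''+y^{-3}Q(x)\bigr)e_1=Q^xs .
$$
In the basis $(s,\delta_2s)$ this structure is therefore $H_{Q^x}$.
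\end{proof}

\subsection{Reduced potentials}

\begin{lem}\label{euler}
Let $q\in\mathbb C\{t\}$ have finite order $r$ at $0$, and let $\Delta$ be a disc on which $q/t^r$ is holomorphic and has no zeros.

i) The operator $Lv:=2qv'+q'v$ on $\mathcal O(\Delta)$ is surjective if $r=0$. If $r\geq1$, it is injective with image $t^{r-1}\mathcal O(\Delta)$.

ii) There is a biholomorphic germ $\lambda$ of $(\mathbb C,0)$ with $(\lambda')^2\lambda^r=q$. For $q=t^r$ these germs are exactly $\lambda=\varepsilon t$ with $\varepsilon^{r+2}=1$.
\end{lem}

\begin{proof}
For $\rho>0$ the operator $D_\rho=\rho+2t\partial_t$ multiplies $t^k$ by $\rho+2k$, so it is bijective on $\mathcal O(\Delta)$ and on $\mathbb C\{t\}$. Write $q=t^ru^2$ with $u$ a unit of $\mathcal O(\Delta)$. Then $Lv=t^{r-1}u\,D_r(uv)$, which for $r=0$ is $2u(uv)'$. This proves claim i).

For claim ii), let $\lambda=t\mu$, where $\mu$ and $w$ are units with $\mu^{r+2}=w^2$. Then
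$$
(\lambda')^2\lambda^r=\Bigl(\frac{\lambda'}{\lambda}\Bigr)^2t^{r+2}w^2=t^r\Bigl(\frac{D_{r+2}w}{r+2}\Bigr)^2 .
$$
The equation becomes $D_{r+2}w=\pm(r+2)u$. For each sign it has exactly one solution, and this is a unit. For $u=1$ the solutions are $w=\pm1$.
\end{proof}

\begin{defn}\label{reduced}
Let $Q=z^\nu P$ with $\nu\in\{0,1\}$ and $q:=P_0\neq0$, and let $r=\mathrm{ord}_0\,q$. We call $Q$ reduced if $P_k\in\mathbb C[t]_{\leq r-2}$ for all $k\geq1$.
\end{defn}

\begin{lem}\label{existence}
Let $Q=z^\nu P$ with $\nu\in\{0,1\}$ and $q=P_0\neq0$. Then $H_Q$ is formally gauge isomorphic to some $H_{\tilde Q}$, where $\tilde Q$ is reduced and has the same $\nu$ and $q$.
\end{lem}

\begin{proof}
Choose $\Delta$ as in Lemma \ref{euler}, so small that all $P_k$ lie in $\mathcal O(\Delta)$. For $x=t+\sum_{n\geq1}x_nz^n$ with $x_n\in\mathcal O(\Delta)$, the series
$$
z^{-\nu}Q^x=(x')^2P(x)+z^{2-\nu}y''/y
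$$
lies in $\mathcal O(\Delta)[[z]]$ and begins with $q$. Since $2-\nu\geq1$, its coefficient of $z^n$, for $n\geq1$, is $Lx_n+G_n$, where $G_n\in\mathcal O(\Delta)$ depends only on $P$ and $x_1,\dots,x_{n-1}$. By Lemma \ref{euler} i) we can choose $x_1,x_2,\dots$ in turn so that $Lx_n+G_n\in\mathbb C[t]_{\leq r-2}$. Then $\tilde Q=Q^x$ is reduced, and Lemma \ref{liouville} applies with $\lambda=t$.
\end{proof}

\begin{lem}\label{uniqueness}
Let $Q\equiv\tilde Q\equiv c$, and let $H_Q$ and $H_{\tilde Q}$ be formally gauge isomorphic.

i) If $\nu\in\{0,1,2\}$ and $z^\nu$ divides $Q$, then $z^{\nu+1}$ divides $\tilde Q-Q$.

ii) If $Q$ and $\tilde Q$ are reduced, then $\tilde Q=Q$.
\end{lem}

\begin{proof}
Write $\tilde Q=Q+zg$ and suppose that $g\neq0$. By (\ref{gauge}) the isomorphism is independent of $t_1$. So $H_Q$ has, besides its standard basis $(s,\delta_2s)$, a basis $(\tilde s,\delta_2\tilde s)$ with
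$$
\tilde s=as+v\,\delta_2s,\qquad a,v\in R,\qquad(\delta_2^2-Q)\tilde s=zg\tilde s .
$$
The determinant of this basis is $a^2-cv^2$ modulo $z$. As $c(0)=0$, the function $a$ is a unit. By the Leibniz rule,
$$
(\delta_2^2-Q)\tilde s=z(za''+2Qv'+Q'v)\,s+z(2a'+zv'')\,\delta_2s .
$$
Thus $ga=za''+2Qv'+Q'v$ and $gv=2a'+zv''$. Differentiating the second relation and eliminating $a''$, we get
\begin{equation}\label{key}
ga-\frac z2(gv)'=2Qv'+Q'v-\frac{z^2}{2}v''' .
\end{equation}
Let $g_nz^n$ be the lowest non-zero term of $g$ with respect to $z$. The lowest term of the left side of (\ref{key}) is then $a_0g_nz^n$.

In claim i) the right side is divisible by $z^\nu$. Hence $n\geq\nu$, as required.

In claim ii), $Q$ and $\tilde Q$ have the same $\nu$ and $q$, by claim i). So $g_n$ is a non-zero element of $\mathbb C[t]_{\leq r-2}$. In particular $r\geq2$, and $L$ is injective. By (\ref{key}) we have $v\neq0$; let $v_kz^k$ be its lowest term. As $\nu<2$, the lowest term of the right side is $(Lv_k)z^{k+\nu}$. Therefore $a_0g_n=Lv_k$ is divisible by $t^{r-1}$. This is impossible, because $a_0$ is a unit and $g_n\neq0$ has degree at most $r-2$.
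\end{proof}

\section{$(T)$-structures over $I_2(m)$}\label{sect-i2}

The case $\nu=0$ of the preceding lemmas gives Theorem 16 of \cite{DH}.

\begin{thm}\label{thm-i2}
Let $H$ be a holomorphic or formal $(T)$-structure over $I_2(m)$, where $m\geq3$.

i) A gauge isomorphism brings $H$ to the form (\ref{form}). If $H$ is holomorphic, then $f$ and the isomorphism can be chosen holomorphic.

ii) $H$ is formally gauge isomorphic to exactly one formal structure (\ref{form}) with $f_k\in\mathbb C[t]_{\leq m-4}$ for all $k\geq0$. For $m=3$ this condition means $f=0$.
\end{thm}

\begin{proof}
Claim i) is Lemma \ref{potential}. The potential $t^{m-2}+zf$ has $\nu=0$ and $r=m-2$, and it is reduced exactly when all $f_k$ lie in $\mathbb C[t]_{\leq m-4}$. So claim ii) follows from Lemmas \ref{existence} and \ref{uniqueness} ii).
\end{proof}

\section{$(T)$-structures over $\mathcal N_2$}\label{sect-n2}

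Now $c=0$, and (\ref{form}) has the potential $Q=zf$. We treat gauge isomorphisms first (Theorem 18 of \cite{DH}) and then arbitrary isomorphisms (Theorems 19 and 21 of \cite{DH}).

\begin{thm}\label{thm-gauge}
Let $H$ be a holomorphic or formal $(T)$-structure over $\mathcal N_2$.

i) A gauge isomorphism brings $H$ to the form (\ref{form}). If $H$ is holomorphic, then $f$ and the isomorphism can be chosen holomorphic.

ii) Formal gauge isomorphisms preserve $f_0$. When $f_0=0$ they also preserve $f_1$.

iii) If $f_0=0$, then $H$ is gauge isomorphic to the structure $A_1=C_1$, $A_2=C_2+z^2f_1E$, holomorphically if $H$ is holomorphic. No other structure of this form is formally gauge isomorphic to $H$.

iv) If $f_0$ has finite order $r$, then $H$ is formally gauge isomorphic to exactly one formal structure $A_1=C_1$, $A_2=C_2+z\tilde fE$ with $\tilde f_0=f_0$ and $\tilde f_k\in\mathbb C[t]_{\leq r-2}$ for all $k\geq1$. For $r\leq1$ this means $\tilde f=f_0$.
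\end{thm}

\begin{proof}
Claim i) is Lemma \ref{potential}, and claim ii) is Lemma \ref{uniqueness} i) for $\nu=1,2$. Claim iv) is the case $\nu=1$ of Lemmas \ref{existence} and \ref{uniqueness} ii).

For claim iii), write $Q=z^2V$, so that $V_0=f_1$. Let $y\in R$ solve $y''=Vy$ with $y=1$ and $y'=0$ at $t=0$. Put $x=\int_0^ty^{-2}dt$ and $\lambda=x_0$. By (\ref{transform}), $Q$ is the Liouville transform of the zero potential by $x$. As $y_0''=f_1y_0$ and $\lambda'=y_0^{-2}$, the transform of the zero potential by $\lambda$ is $z^2f_1$. By Lemma \ref{liouville}, both $H_Q$ and $H_{z^2f_1}$ are gauge isomorphic to $\lambda^*H_0$. The uniqueness follows from claim ii).
\end{proof}

\begin{thm}\label{thm-n2}
i) For a structure (\ref{form}) over $\mathcal N_2$, the order $r=\mathrm{ord}_0f_0\in\mathbb Z_{\geq0}\cup\{\infty\}$ is invariant under formal isomorphisms. A suitable isomorphism, holomorphic if $f$ is, leads to $f=0$ if $r=\infty$, and to $f_0=t^r$ if $r<\infty$.

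ii) Every holomorphic or formal $(T)$-structure over $\mathcal N_2$ is formally isomorphic to a structure with $A_1=C_1$ and either
\begin{equation}\label{list1}
A_2\in\{\,C_2,\ \ C_2+zE,\ \ C_2+ztE\,\}
\end{equation}
or
\begin{equation}\label{list2}
A_2=C_2+z\Bigl(t^r+\sum_{k\geq1}f_kz^k\Bigr)E,\qquad r\geq2,\quad f_k\in\mathbb C[t]_{\leq r-2}.
\end{equation}

iii) Two distinct structures from ii) are never formally gauge isomorphic. They are formally isomorphic exactly when both have the form (\ref{list2}) with the same $r$ and, for some $\varepsilon\in\mathbb C$ with $\varepsilon^{r+2}=1$,
\begin{equation}\label{action}
\tilde f_k(t)=\varepsilon^2f_k(\varepsilon t)\qquad\text{for all }k\geq1 .
\end{equation}
\end{thm}

\begin{proof}
Suppose that an isomorphism $H_{z\tilde f}\to H_{zf}$ covers $h$. Modulo $z$, the matrices of $h^*H_{zf}$ are $(\partial_ih^1)\mathrm{Id}+(\partial_ih^2)C_2$. By (\ref{gauge}), the first is $\mathrm{Id}$ and the second is nilpotent. So $h=(t_1,\lambda(t))$. By Lemma \ref{liouville}, $H_{z\tilde f}$ is therefore isomorphic to $H_{zf}$ if and only if it is gauge isomorphic to $H_{(zf)^\lambda}$ for some biholomorphic germ $\lambda$ of $(\mathbb C,0)$. By (\ref{transform}),
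\begin{equation}\label{leading}
z^{-1}(zf)^\lambda\equiv(\lambda')^2f_0(\lambda).
\end{equation}

Together with Theorem \ref{thm-gauge} ii), this shows that $r$ is invariant. If $r<\infty$, take for $\lambda$ the inverse of the germ given by Lemma \ref{euler} ii) for $q=f_0$. Then the right side of (\ref{leading}) is $t^r$. If $r=\infty$, the proof of Theorem \ref{thm-gauge} iii) gives an isomorphism with $H_0$. This proves claim i). Claim ii) follows from claim i) and Theorem \ref{thm-gauge} i), iv).

The first assertion of claim iii) follows from Theorem \ref{thm-gauge} ii), iv). The list contains just one structure for each $r\in\{0,1,\infty\}$, so it remains to compare two structures (\ref{list2}) with the same $r$. If they are formally isomorphic, then (\ref{leading}) and Theorem \ref{thm-gauge} ii) give $(\lambda')^2\lambda^r=t^r$. By Lemma \ref{euler} ii), $\lambda=\varepsilon t$ with $\varepsilon^{r+2}=1$. For every such $\lambda$ the potential $(zf)^\lambda=\varepsilon^2zf(\varepsilon t,z)$ is reduced. By Lemma \ref{uniqueness} ii), $H_{(zf)^\lambda}$ is formally gauge isomorphic to $H_{z\tilde f}$ if and only if $(zf)^\lambda=z\tilde f$, and this is (\ref{action}).
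\end{proof}

\begin{rem}\label{exponent}{\rm
In the arXiv text of \cite{DH}, Theorem 21 ii) is stated with $\lambda_0=\varepsilon^{-1}$ and with the condition $\lambda_0^r=1$. The exponent should be $r+2$, as in Lemma 13 of that paper, from which the condition is derived. For example, let $r=2$, $f=t^2+z$ and $\tilde f=t^2-z$. The matrix $\mathrm{diag}(1,i)$ defines an isomorphism $H_{z\tilde f}\to H_{zf}$ covering $(t_1,it)$, although (\ref{action}) fails for $\varepsilon=\pm1$.}
\end{rem}

\end{document}
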